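\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\iso}{\cong}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\co}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\BT}{\mathcal B}
\newcommand{\inv}{\mathrm{inv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\begin{document}

\title{On the basic locus for the triality form of $D_4$}
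\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the basic minuscule affine Deligne-Lusztig variety of the unramified group of type ${}^3D_4$, prove that they are smooth, and compute their pairwise intersections.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the explicit geometry of the affine Deligne-Lusztig varieties that govern the basic locus in the special fiber of a Shimura variety. In the best understood cases these are unions of classical Deligne-Lusztig varieties, glued according to a Bruhat-Tits building. This was found by Vollaard and Wedhorn \cite{Vol,VW} for $\mathrm{GU}(1,n-1)$, and by Howard and Pappas \cite{HP} for spinor groups. B\"ultel \cite{Bul} treated a quaternionic moduli space of type $D_4$. G\"ortz, He, and Nie \cite{GHN} classified the data for which such a description holds; they are called fully Hodge-Newton decomposable. Outside that list, explicit results are available for the Siegel moduli space \cite{LO,ST}, for $\mathrm{GU}(2,n-2)$ \cite{FI,FHI}, and in a few other cases attached to classical groups.

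Here we treat the unramified group of type ${}^3D_4$, for which Frobenius acts on the Dynkin diagram by triality. This case is not fully Hodge-Newton decomposable, and it is the non-classical case of smallest rank having a nonzero minuscule coweight. General theorems give its connected components \cite{CKV}, its dimension and equidimensionality \cite{Zhu,Tak}, and a parametrization of its irreducible components \cite{XZ,ZZ,Nie}; see also \cite{Shi}. The closest of these to our work is the theorem of Xiao and Zhu \cite{XZ}, which gives two orbits of components and exhibits each component as the closure of a locus inside a Schubert cell. What is new here is the determination of these closures, of their local structure, and of their intersections. We know of no earlier description of this kind for a non-classical group. Our proofs do not use the general theorems just quoted.

The classical arguments begin by adding up the Frobenius translates of a lattice until the sum becomes rational, as in \cite[Lemma 2.1]{Vol}. For ${}^3D_4$ this step is unavailable, because Frobenius permutes the three $8$-dimensional representations and acts on none of them. We replace lattices by vertices of the building, and use two features of the diagram $\widetilde D_4$. First, deleting any two end nodes leaves $D_3=A_3$, so the relevant incidence conditions can be read as conditions on points, lines, and planes in $\PP^3$. Second, each such configuration identifies the midpoint of a geodesic, and nonpositive curvature then gives an inequality between distances to a rational vertex. These inequalities eliminate all but a few shapes for a Frobenius orbit.

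We work throughout with perfect schemes, and so say nothing about multiplicities. We do not treat the groups of type $E_6$ and $E_7$.

\subsection{The local result}

Let $F$ be a nonarchimedean local field with residue field $\F_q$. There is no restriction on the characteristic of $F$ or of $\F_q$. Let $L$ be the completed maximal unramified extension of $F$, with residue field $k$ and Frobenius $\sigma$. Let $G$ be the quasi-split adjoint group of type ${}^3D_4$ over $\co_F$, and let $\mu$ be a nonzero minuscule coweight. The only basic $\sigma$-conjugacy class in $G(L)$ is the trivial one, and we study the perfect $k$-scheme
\[
X=X_\mu(1)=\{g\in G(L)/G(\co_L): g^{-1}\sigma(g)\in G(\co_L)\mu(\varpi)G(\co_L)\},
\]
where $\varpi\in F$ is a uniformizer.

Let $\VV=G(F)/G(\co_F)$ be the set of $\sigma$-fixed hyperspecial vertices in the building of $G(L)$. Write $\delta$ for the \emph{square} of the distance in this building, normalized so that $\delta=1$ for adjacent hyperspecial vertices. On $\VV$ it takes the values $0,2,6,8,14,\ldots$.

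Let $\OO$ be the split octonion algebra over $\F_q$, and write $v\mapsto v^{(q)}$ for the Frobenius of $\OO\otimes k$. Define closed subsets $C\subset A$ of $\PP(\OO\otimes k)=\PP^7$ by
\begin{equation}\label{octonion}
A=\{v: v\cdot v^{(q)}=0\},\qquad C=\{v\in A: v^{(q^2)}\cdot v=0\}.
\end{equation}

\begin{BigThm}\label{thm:A}
The scheme $X$ is connected of pure dimension $3$. It has two irreducible components $A_o$ and $B_o$ for each $o\in\VV$, and no others. All of them are projective and smooth. Moreover,
\begin{enumerate}
\item $A_o\iso A$, and this isomorphism identifies $C_o=A_o\cap B_o$ with $C$, which is a smooth irreducible surface;
\item there is a retraction $B_o\to C_o$ whose fiber over a point $y$ is a union of $1$, $q$, or $q^2$ rational curves through $y$;
\item for distinct $o,o'\in\VV$ the intersections are as follows, where $D$ is the irreducible surface of Lemma \ref{lem:D}.
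\end{enumerate}
\[
\begin{array}{c|c|c|c}
\delta(o,o') & A_o\cap A_{o'} & A_o\cap B_{o'} & B_o\cap B_{o'}\\ \hline
2 & \PP^1 & D & \mbox{$q-1$ copies of $D$ and $2q(q^3+1)$ lines}\\
6 & \emptyset & \mbox{a point} & \PP^1\\
8 & \emptyset & \emptyset & \PP^1\\
>8 & \emptyset & \emptyset & \emptyset
\end{array}
\]
\end{BigThm}

Equations for $B_o$ are given in Section \ref{ss:equations}, and a stratification of $X$ in Section \ref{ss:main}.

\subsection{The global result}

Theorem \ref{thm:A} passes to compact quotients.

\begin{BigThm}\label{thm:B}
Let $\Gamma\subset G(F)$ be a discrete cocompact subgroup, every nontrivial element of which moves every vertex in $\VV$ through a distance greater than $6$. Then $\Gamma\backslash X$ is a proper perfect $k$-scheme. Each of its irreducible components is isomorphic to $A_o$ or to $B_o$. The intersection of two distinct components is isomorphic to $C$ or to an entry of the table above.
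\end{BigThm}

In Section \ref{s:global} we apply this to six-dimensional Shimura varieties of triality type. These are not of abelian type, and we take the uniformization of their basic locus as a hypothesis. Theorems \ref{thm:A} and \ref{thm:B} are unconditional.

\subsection{Notation}

A subvariety is specified by its $k$-points. A perfect scheme is \emph{smooth} if it is \'etale locally the perfection of a smooth $k$-scheme, and \emph{projective} if it is the perfection of a projective one. We write $\PP^n$ and $\A^n$ also for their perfections.

The affine Grassmannian of $G$ and the partial affine flag varieties are increasing unions of projective perfect schemes \cite{Zhu,BS}, and incidence is a closed condition on them. A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma 3.8]{BS}. Hence a proper morphism that is injective on $k$-points is a closed immersion, and a map to a projective perfect scheme is a morphism if its graph is closed. In particular, a vertex of the building that is uniquely determined by incidence with given vertices depends algebraically on them.

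For any vertex $v$ and any $i\in\Z$ we abbreviate $v_i=\sigma^i(v)$.

\section{Frobenius orbits in the building}

In this section we identify $X$ with a set of vertices, and show that every one of them lies within distance $\sqrt3$ of $\VV$.

\subsection{The building}

We refer to \cite{Tits,AB} for the facts recalled here. The building $\BT$ of $G(L)$ has type $\widetilde D_4$. The four end nodes of the diagram give the \emph{hyperspecial} vertices, of types $0,1,2,3$, and the remaining node gives the \emph{central} vertices. Write $u\sim v$ if $u$ and $v$ are joined by an edge. Pairwise adjacent vertices span a simplex, any two simplices lie in an apartment, and apartments are convex.

Identify an apartment with $\R^4$, with roots $\pm e_i\pm e_j$, and put $\theta=e_1+e_2$. One alcove has vertices
\[
0,\quad e_1,\quad \tfrac12(1,1,1,1),\quad \tfrac12(1,1,1,-1),\quad \tfrac12\theta,
\]
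of which the last is central. The isometries of this alcove permute the first four vertices arbitrarily, so the four hyperspecial types play symmetric roles in coordinate calculations.

The hyperspecial vertices form the lattice $\Z^4\cup(\Z+\frac12)^4$, and the types are the cosets of the root lattice. Thus $\delta(u,v)$ is an odd integer if $u$ and $v$ are hyperspecial of different types, and it equals $1$ exactly when $u\sim v$. The hyperspecial neighbors of the origin are the $24$ unit vectors of the lattice. Two of them have inner product $0$ or $\pm1$ if their types agree, and $\pm\frac12$ otherwise.

The links of simplices are read off from the diagram. We need three of them.
\begin{enumerate}
\item[(L1)] The neighbors of a central vertex form four projective lines, one for each hyperspecial type. Two such neighbors of different types are always adjacent.
\item[(L2)] If $v\sim v'$ are hyperspecial, their common neighbors are the points, lines, and planes of a three-dimensional projective space $\PP(v,v')$. The lines are the central vertices. Either of the two remaining types may be taken for the points; when type $1$ is one of them we always take it.
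\item[(L3)] The neighbors of a hyperspecial vertex are the points, the lines, and the two families of solids on a smooth quadric in $\PP^7$. The lines are the central vertices, and any of the three remaining types may be taken for the points. Two solids are adjacent when they meet in a plane.
\end{enumerate}

Any two points $u,u'\in\BT$ have a unique midpoint $m$, and
\begin{equation}\label{CN}
\delta(u,P)+\delta(u',P)\ge 2\delta(m,P)+\tfrac12\delta(u,u')
\end{equation}
for all $P\in\BT$. Equality holds if $u$, $u'$, and $P$ lie in an apartment.

\subsection{Rational simplices}\label{ss:rational}

As $G$ is adjoint, $G(L)/G(\co_L)$ is the set of all hyperspecial vertices, and the types are the elements of $\pi_1(G)\iso(\Z/2\Z)^2$. The Frobenius fixes type $0$ and permutes the other three cyclically. Thus $\sigma-1$ is bijective on $\pi_1(G)$. In particular there is only one basic class, since these classes are in bijection with the $\sigma$-coinvariants of $\pi_1(G)$ \cite{Kot}.

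Two hyperspecial vertices are in relative position $\mu$ exactly when they are adjacent and their types differ by the class of $\mu$. Hence all points of $X$ have the same nonzero type. Number the types so that this is type $1$, and so that $\sigma$ acts by $1\mapsto2\mapsto3\mapsto1$. Then
\[
X=\{\mbox{vertices $x$ of type $1$ such that } x_0\sim x_1\}.
\]

Call a simplex \emph{rational} if it is $\sigma$-stable. The minimal rational simplices are the elements of $\VV$, the rational central vertices, and the \emph{rational triangles}, which have one vertex of each of the types $1,2,3$. By (L1) and Lang's theorem, a rational central vertex is adjacent to $q+1$ elements of $\VV$ and to $q^3+1$ rational triangles. The link of a rational triangle is a projective plane defined over $\F_q$, whose points and lines are the central and type $0$ vertices.

Any two rational simplices lie in a \emph{rational apartment}, by which we mean a $G(F)$-translate of the apartment of the standard maximal torus. In suitable coordinates $\sigma$ acts on such an apartment as the linear map of order $3$ that permutes $e_1$ and $\frac12(1,1,1,\pm1)$ and fixes $\theta$. Let $\Pi$ be its fixed plane. Then $\VV\cap\Pi$ is the hexagonal lattice spanned by $e_1+e_2$ and $e_1+e_3$. This lattice cuts $\Pi$ into equilateral triangles of side $\sqrt2$, which we call \emph{tiles}. The rational central vertices of the apartment are the midpoints of the sides of the tiles, and the barycenters of its rational triangles are the centers of the tiles. If $v$ is a vertex of a rational triangle with barycenter $c$, then
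\begin{equation}\label{pythagoras}
\delta(v,P)=\delta(c,P)+\tfrac13\qquad\mbox{for all }P\in\Pi,
\end{equation}
as one sees by taking $v=e_1$ and $c=\frac13(2,1,1,0)$.

\subsection{Midpoints}

Fix any $P\in\VV$, and set $f(v)=\delta(v,P)$. The function $f$ is constant on $\sigma$-orbits.

\begin{lemma}\label{lem:rhombus}
Let $u$ and $u'$ be hyperspecial vertices of different types. Then $\delta(u,u')=3$ if and only if they are not adjacent and have a common hyperspecial neighbor. In this case they have exactly two such neighbors $v$ and $v'$. These are adjacent, the segments $[u,u']$ and $[v,v']$ have the same midpoint, and
\[
f(u)+f(u')\ge f(v)+f(v')+1.
\]
\end{lemma}

\begin{proof}
If $\delta(u,u')=3$ we may take $u=0$ and $u'=(1,1,1,0)$, and then $\frac12(1,1,1,\pm1)$ are common neighbors.

Conversely, suppose $u\not\sim u'$ and let $v$ be any common hyperspecial neighbor. Choose an apartment containing $\{v,u\}$ and $\{v,u'\}$, with origin $v$. Then $\langle u,u'\rangle=-\frac12$. Hence $\delta(u,u')=3$, and $v'=u+u'$ is adjacent to $u$, $u'$, and $v$. The midpoint of $[u,u']$ is that of the edge $\{v,v'\}$, so this edge does not depend on the choice of $v$. Finally, apply (\ref{CN}) to both segments; for the edge it is an equality.
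\end{proof}

\begin{lemma}\label{lem:collinear}
Let $u\ne u'$ be hyperspecial vertices of the same type. Suppose they have a common central neighbor, or two distinct common hyperspecial neighbors. Then $\delta(u,u')=2$, and the midpoint $z$ of $[u,u']$ is their unique common central neighbor. Every hyperspecial vertex adjacent to $u$ and $u'$ is adjacent to $z$, and
\[
f(u)+f(u')\ge 2f(z)+1.
\]
\end{lemma}

\begin{proof}
In an apartment, the type $0$ neighbors of $\frac12\theta$ are $0$ and $\theta$. So a common central neighbor is the midpoint, and its existence forces $\delta(u,u')=2$.

Let $v$ be a common hyperspecial neighbor, and choose an apartment with origin $v$ containing $u$ and $u'$. If $\langle u,u'\rangle=0$, the midpoint is a central vertex adjacent to $u$, $u'$, and $v$. Otherwise $u'=-u$ and the midpoint is $v$. Either hypothesis excludes the second case, by uniqueness of the midpoint. The inequality is (\ref{CN}).
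\end{proof}

\begin{lemma}\label{lem:lines}
Let $z$ and $z'$ be distinct lines of $\PP(v,v')$.
\begin{enumerate}
\item If they are skew, then $f(z)+f(z')\ge f(v)+f(v')$.
\item If they have a common point $a$ and a common plane $b$, then
\[
2f(z)+2f(z')\ge f(v)+f(v')+f(a)+f(b)-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an apartment containing $\{v,v',z\}$ and $\{v,v',z'\}$, with $v=0$, $v'=e_1$, and $z=\frac12(e_1+e_2)$.

In the first case $z'=\frac12(e_1-e_2)$. The segments $[z,z']$ and $[v,v']$ have the same length and the same midpoint, and the claim follows from (\ref{CN}).

In the second case we may take $z'=\frac12(e_1+e_3)$, so that $a$ and $b$ are $\frac12(1,1,1,\pm1)$. The midpoint $m=\frac14(2,1,1,0)$ of $[z,z']$ is the barycenter of the regular tetrahedron $\{v,v',a,b\}$. This tetrahedron lies in an apartment with $P$, and therefore
\[
f(v)+f(v')+f(a)+f(b)=4f(m)+\tfrac32.
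\]
Combine this with the inequality $f(z)+f(z')\ge2f(m)+\frac14$ given by (\ref{CN}).
\end{proof}

\subsection{The shape of a Frobenius orbit}

\begin{definition}
A point $x\in X$ is \emph{triangular} if $x_0\sim x_2$.
\end{definition}

Let $x$ be triangular. If $x_3=x_0$ then $\{x_0,x_1,x_2\}$ is a rational triangle, and we say that $x$ has \emph{rank} $0$. Otherwise $x_0$ and $x_3$ are distinct points of $\PP(x_1,x_2)$. Let $\ell=\ell(x)$ be the line joining them. We say that $x$ has rank $1$ if $\ell$ is rational, and rank $2$ if it is not.

\begin{proposition}\label{prop:triangular}
Let $x$ be triangular. The elements of $\VV$ adjacent to $x$ are
\begin{enumerate}
\item those adjacent to $\{x_0,x_1,x_2\}$, if $x$ has rank $0$;
\item those adjacent to $\ell$, if $x$ has rank $1$;
\item the plane of $\PP(x_1,x_2)$ spanned by $\ell_0$ and $\ell_1$, and no other, if $x$ has rank $2$.
\end{enumerate}
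In particular, there is always at least one.
\end{proposition}

\begin{proof}
An element of $\VV$ adjacent to $x$ is adjacent to every $x_i$. If the rank is positive, it is then adjacent to every $\ell_i$ by Lemma \ref{lem:collinear}. Together with (L1), this proves (1) and (2).

Suppose the rank is $2$. The lines $\ell_0$ and $\ell_1$ are distinct and pass through $x_3$, so they span a plane $o$, which contains $x$. It remains only to prove that $o$ is rational. If it is not, $o_0$ and $o_1$ are distinct neighbors of $\ell_1$. Applying Lemma \ref{lem:collinear} to the pairs $o_0,o_1$ and $x_0,x_3$ gives
\[
f(o)\ge f(\ell)+\tfrac12,\qquad f(x)\ge f(\ell)+\tfrac12.
\]
Lemma \ref{lem:lines} now gives the contradiction
\[
4f(\ell)\ge 3f(x)+f(o)-1\ge 4f(\ell)+1.\qedhere
\]
\end{proof}

Now suppose $x$ is not triangular. By Lemma \ref{lem:rhombus}, the vertices $x_{-1}$ and $x_1$ have exactly one common hyperspecial neighbor besides $x_0$. It has type $0$ and is adjacent to $x_0$. Call it $w=w(x)$. An element of $\VV$ adjacent to $x$ must be equal to $w$.

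\begin{proposition}\label{prop:descent}
Suppose $x$ is not triangular and $w$ is not rational. The midpoint $z$ of $[w_0,w_1]$ is a central vertex, and $z_{-1}$ and $z_0$ are distinct coplanar lines of $\PP(x_0,w_0)$. There is a triangular $y\in X$ such that $y_1$ and $y_2$ are their common point and plane.
\end{proposition}

\begin{proof}
The distinct vertices $w_0$ and $w_1$ are both adjacent to $x_0$ and $x_1$. By Lemma \ref{lem:collinear}, their midpoint $z$ is central and is adjacent to all four vertices. Lemmas \ref{lem:rhombus} and \ref{lem:collinear} give
\begin{equation}\label{descent}
f(x)\ge f(w)+1,\qquad f(w)\ge f(z)+\tfrac12.
\end{equation}

Both $z_{-1}$ and $z_0$ are lines of $\PP(x_0,w_0)$. They are distinct, since otherwise (L1) would give $x_{-1}\sim x_1$. They are not skew, since Lemma \ref{lem:lines} would then give $2f(z)\ge f(x)+f(w)$, contrary to (\ref{descent}). Let $a$ and $b$ be their common point and plane, of types $2$ and $3$ respectively. Lemma \ref{lem:lines} and (\ref{descent}) show that
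\[
f(a)+f(b)\le 4f(z)+1-f(x)-f(w)\le 2f(z)-1.
\]

The vertices $a_1$ and $b_0$ both have type $3$, and both are adjacent to $z_0$. If they were distinct, Lemma \ref{lem:collinear} would give $f(a)+f(b)\ge 2f(z)+1$. Hence $a_1=b_0$. Put $y=a_{-1}$. Then $y_1=a_0$, $y_2=b_0$, and $y_3=b_1$ are all adjacent to $z_0$, and so to each other by (L1). Thus $y$ is a triangular point of $X$.
\end{proof}

\begin{corollary}\label{cor:cover}
For every $x\in X$ there is an $o\in\VV$ with $\delta(x,o)\le3$.
\end{corollary}

\begin{proof}
If $x$ is triangular, or if $w(x)$ is rational, some $o\in\VV$ is adjacent to $x$. Otherwise take $y$ as in Proposition \ref{prop:descent}, and take $o\in\VV$ adjacent to $y$. Then $y_1$ is a common neighbor of $x$ and $o$, and Lemma \ref{lem:rhombus} applies.
\end{proof}

\section{Deligne-Lusztig varieties and the irreducible components}

For $o\in\VV$ define
\begin{align*}
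A_o&=\{x\in X:\delta(x,o)=1\}, & C_o&=\{x\in A_o: x\mbox{ is triangular}\},\\
U_o&=\{x\in X:\delta(x,o)=3\}, & B_o&=C_o\cup U_o.
\end{align*}
By Corollary \ref{cor:cover}, the sets $A_o$ and $B_o$ cover $X$. In this section we show that they are its irreducible components, and compute their intersections.

If $\ell$ is a rational central vertex, let $L_\ell\iso\PP^1$ be the set of its type $1$ neighbors. By (L1) these are triangular points of $X$, and $L_\ell\subset C_o$ whenever $o\sim\ell$.

\subsection{Two Deligne-Lusztig varieties}

Let $H$ be a connected reductive group over $\F_q$, and let $P_I$ be the standard parabolic subgroup attached to a set $I$ of simple roots. Consider the variety of parabolic subgroups of type $I$ that share a Borel subgroup with their Frobenius translate. It is smooth and projective of dimension
\[
\dim H/P_{I\cap\sigma I}-\dim H/P_I,
\]
and it is irreducible if $I$ lies in no proper $\sigma$-stable set of simple roots. See \cite{DL,BR} and \cite{VW}.

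\begin{proposition}\label{prop:A}
The schemes $A_o$ and $C_o$ are smooth, projective, and irreducible, of dimensions $3$ and $2$. The pair $C_o\subset A_o$ is isomorphic to the pair $C\subset A$ of (\ref{octonion}).
\end{proposition}

\begin{proof}
Let $H$ be the reductive quotient of the stabilizer of $o$. In the link of $o$, the simplices of types $\{1\}$, $\{1,2\}$, and $\{1,2,3\}$ form flag varieties of $H$ of dimensions $6$, $9$, and $11$. The scheme $A_o$ is the Deligne-Lusztig variety in the first of these, and $x\mapsto\{x_0,x_1\}$ identifies $C_o$ with the Deligne-Lusztig variety in the second. In both cases $I$ contains the central node and an end node. This proves the first claim.

For the second we use the octonionic form of triality \cite{BlS}. On the quadric of null octonions, attach to a null line $[v]$ the point $[\bar v]$ and the solids $v\OO$ and $\OO v$, and regard these as vertices of types $1$, $2$, and $3$. The vertex $[v]$ of type $i$ is then adjacent to the vertex $[v']$ of type $i+1$ exactly when $vv'=0$, for each $i$ modulo $3$. The rule sending $[v]$ of type $i$ to $[v^{(q)}]$ of type $i+1$ is therefore the Frobenius of an $\F_q$-structure on the link. It induces the same permutation of types as $\sigma$, and so is conjugate to $\sigma$ by Lang's theorem. In these coordinates the conditions $x_0\sim x_1$ and $x_2\sim x_0$ are the equations (\ref{octonion}). Note that $v\cdot v^{(q)}=0$ already forces $v$ to be null.
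\end{proof}

\subsection{Points at distance $\sqrt3$}

Fix $o\in\VV$.

\begin{lemma}\label{lem:projection}
For each $x\in U_o$ there is a unique $y\in C_o$ such that $x$ is adjacent to $y_1$ and $y_2$.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the common hyperspecial neighbors of $o$ and $x$, of types $2$ and $3$. We must have $y=v_{-1}$.

Choose an apartment with origin $o$ containing the edge $\{x_0,x_1\}$. By Lemma \ref{lem:rhombus} it contains $v_0,v_0',v_1,v_1'$, and $x_i=v_i+v_i'$ for $i=0,1$. As $x_0$ and $x_1$ have squared length $3$ and are at distance $1$,
\[
\tfrac52=\langle x_0,x_1\rangle=\langle v_0,v_1\rangle+\langle v_0,v_1'\rangle+\langle v_0',v_1\rangle+\langle v_0',v_1'\rangle.
\]
Comparing types, the four terms on the right are at most $\frac12,\frac12,1,\frac12$. All four bounds are therefore attained. Thus $v'=v_1$, and $v_0$ is adjacent to both $v_1$ and $v_2$. This says that $v_{-1}\in C_o$ has the required property.
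\end{proof}

Define $\pi_o:B_o\to C_o$ by sending $x\in U_o$ to the point $y$ of the lemma, and by the identity on $C_o$.

Fix $y\in C_o$. In $\PP(y_1,y_2)$ the vertex $o$ is a plane containing the points $y_0$ and $y_3$. Write $\overline{ab}$ for the line joining two points. The lines through $y_0$ are the central vertices adjacent to $y_0,y_1,y_2$, so $\sigma$ carries them bijectively to the lines through $y_3$.

\begin{lemma}\label{lem:criterion}
The set $\pi_o^{-1}(y)\cap U_o$ consists of the points $x\in\PP(y_1,y_2)$ outside the plane $o$ that satisfy
\begin{equation}\label{criterion}
\sigma(\overline{xy_0})=\overline{xy_3}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:rhombus} and \ref{lem:projection}, we need only show that a point $x$ outside $o$ satisfies (\ref{criterion}) if and only if $x_0\sim x_1$.

The left side of (\ref{criterion}) is adjacent to $x_1$ and the right side to $x_0$, so equality implies $x_0\sim x_1$ by (L1). Conversely, if $x_0\sim x_1$ then $x_1$ is adjacent to both $x_0$ and $y_3$, and hence to $\overline{xy_3}$ by Lemma \ref{lem:collinear}. Both sides of (\ref{criterion}) are now central vertices adjacent to the distinct vertices $x_1$ and $y_1$. By the same lemma they are equal.
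\end{proof}

\begin{proposition}\label{prop:fibers}
Let $y\in C_o$, and put $E_y=\pi_o^{-1}(y)\smallsetminus\{y\}$.
\begin{enumerate}
\item If $y$ has rank $0$, then $\pi_o^{-1}(y)$ is the union of the $q^2$ lines $L_\ell$ for which $\ell$ is adjacent to $\{y_0,y_1,y_2\}$ but not to $o$.
\item If $y$ has positive rank, no $x\in E_y$ is triangular, and $w(x)$ is the plane spanned by $x$ and $\ell(y)$.
\item If $y$ has rank $1$, then $w(x)$ is rational for all $x\in E_y$. The set $E_y$ is a disjoint union of $q$ affine lines, one in each rational plane other than $o$ through $\ell(y)$.
\item If $y$ has rank $2$, then $w(x)$ is never rational. The rule $x\mapsto w(x)$ identifies $E_y$ with the affine line of planes other than $o$ through $\ell(y)$. Moreover, $y$ is the point attached to $x$ by Proposition \ref{prop:descent}.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y_3=y_0$, then (\ref{criterion}) says that $\overline{xy_0}$ is rational. This proves (1).

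Assume from now on that $y_3\ne y_0$, and let $\ell=\ell(y)$. For $x\in E_y$ put $z=\overline{xy_3}$, so that $z_{-1}=\overline{xy_0}$. These two lines are distinct, and span the plane $w$ through $x$ and $\ell$. Since $z_{-1}$ is adjacent to $x_{-1},x_0$ and $z_0$ is adjacent to $x_0,x_1$, the vertex $w$ is adjacent to $x_{-1},x_0,x_1$.

Now pass to $\PP(x_0,w)$, taking type $2$ for the points. There the lines $z_{-1}$ and $z_0$ meet in the point $y_1$ and span the plane $y_2$. The point $x_1$ lies on $z_0$, and the plane $x_{-1}$ contains $z_{-1}$. Also $x_1\ne y_1$ and $x_{-1}\ne y_2$, because the $y_i$ are adjacent to $o$ and the $x_i$ are not. If the plane $x_{-1}$ contained $x_1$, it would contain $z_0$, and so would equal $y_2$. Hence $x_{-1}\not\sim x_1$, and $w(x)=w$. This proves (2).

Suppose $\ell$ is rational. Both $w_0$ and $w_1$ are adjacent to the two distinct central vertices $\ell$ and $z_0$, so $w_0=w_1$ by Lemma \ref{lem:collinear}. Conversely, let $w\ne o$ be a rational plane through $\ell$, and let $z'\ne\ell$ be a line through $y_0$ in $w$. Then $\sigma(z')\ne\ell$ is a line through $y_3$ in $w$, and $z'\cap\sigma(z')$ is a point of $E_y$. Such lines $z'$ form an affine line, and (3) follows.

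Suppose $\ell$ is not rational, and let $w\ne o$ be any plane through $\ell_0$. By Proposition \ref{prop:triangular} it is not rational. Hence $w_0$ and $w_1$ are distinct planes of $\PP(y_1,y_2)$ through $y_3$, and they meet in a line $z_0$ through $y_3$. This line does not lie in $o$, since $w_0\cap o=\ell_0$ and $w_1\cap o=\ell_1$. Thus $z_{-1}$ and $z_0$ are lines in the plane $w_0$, through $y_0$ and $y_3$ respectively, and neither lies in $o$. They meet in a point $x\in E_y$ with $w(x)=w$.

This $x$ is unique. Indeed, for any $x\in E_y$ with $w(x)=w$, the line $\overline{xy_3}=\sigma(\overline{xy_0})$ lies in both $w_0$ and $w_1$, and so equals $z_0$. Finally, $z_0$ is the midpoint of $[w_0,w_1]$ by Lemma \ref{lem:collinear}, and we saw above that $y_1$ and $y_2$ are the common point and plane of $z_{-1}$ and $z_0$ in $\PP(x_0,w_0)$. This proves (4).
\end{proof}

\subsection{Equations for $B_o$}\label{ss:equations}

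As in \cite{DL}, we use the Lang map to produce \'etale charts.

Fix a rational apartment containing $o$, and in it a rational triangle $\{p_0,p_1,p_2\}$ adjacent to $o$, with $p_0$ of type $1$. Let $K\subset G(L)$ be the stabilizer of $o$, and let $\mathcal P\subset\mathcal Q\subset K$ be the stabilizers in $K$ of $\{p_0,p_1,p_2\}$ and of $\{p_1,p_2\}$.

The apartment provides homogeneous coordinates $(r:s:u)$ on $\PP(p_1,p_2)$, with $s=(s_1,s_2)$, in which $p_0=(1:0:0)$ and $o$ is the plane $u=0$. (Subscripts on coordinates do not denote Frobenius translates.) The lines through $p_0$ have coordinates $(s:u)$. The three coordinate lines through $p_0$ are rational, so after rescaling we may assume that $\sigma$ acts on $(s:u)$ by raising each coordinate to the $q$-th power. The group $\mathcal Q$ acts on $\PP(p_1,p_2)$ by projective transformations preserving $o$, and we normalize their matrices so that they fix the coordinate $u$.

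The group $K$ is transitive on the simplices of type $\{1,2,3\}$ adjacent to $o$. So for every $y\in C_o$ there is a $g\in K$ with $y_i=gp_i$ for $i=0,1,2$. An element $g\in K$ arises in this way exactly when $h=g^{-1}\sigma(g)$ lies in $\mathcal Q$.

\begin{lemma}\label{lem:equations}
Let $y$, $g$, and $h$ be as above. For $\xi=(r:s:u)$ write $h^{-1}\xi=(r':s':u)$. Then $g\xi\in\pi_o^{-1}(y)$ if and only if
\begin{equation}\label{equations}
s_1^q=u^{q-1}s_1',\qquad s_2^q=u^{q-1}s_2'.
\end{equation}
\end{lemma}

\begin{proof}
If $u=0$, the equations say that $\xi=p_0$, that is, $g\xi=y$. Suppose $u\ne0$ and put $x=g\xi$. We have $\sigma(\overline{xy_0})=gh\,\sigma(\overline{\xi p_0})$, so (\ref{criterion}) says that $h^{-1}\xi$ lies on $\sigma(\overline{\xi p_0})$. This means $(s_1':s_2':u)=(s_1^q:s_2^q:u^q)$.
\end{proof}

\begin{theorem}\label{thm:smooth}
The set $B_o$ is closed in $X$, and is smooth, projective, and irreducible of dimension $3$. The map $\pi_o$ is a morphism. Every component of $\pi_o^{-1}(y)$ is a rational curve through $y$.
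\end{theorem}

\begin{proof}
Inside the $\PP^3$-bundle $\{(y,x):y\in C_o,\ x\in\PP(y_1,y_2)\}$, consider the subset
\[
\widetilde B=\{(\pi_o(x),x):x\in B_o\}.
\]
We first show that $\widetilde B$ is closed and smooth of pure dimension $3$. These claims are \'etale local on $C_o$.

Fix a point $y^*\in C_o$, a corresponding $g^*\in K$, and $h^*=(g^*)^{-1}\sigma(g^*)$. The point $h^*p_0=(g^*)^{-1}y_3^*$ lies in the plane $o$, and $\mathcal P$ is transitive on the complement of $p_0$ in this plane. After multiplying $g^*$ on the right by an element of $\mathcal P$, we may therefore assume that
\begin{equation}\label{transverse}
\mbox{the $r$-coordinate of $h^*p_0$ is nonzero.}
\end{equation}

Let $H$ be the reductive quotient of $K$, and let $\overline P\subset\overline Q$ be the images of $\mathcal P\subset\mathcal Q$. Exactly two roots of $H$ occur in $\overline Q$ but not in $\overline P$. Their root groups generate a subgroup $N\iso\A^2$ with $\mathrm{Lie}\,\overline Q=\mathrm{Lie}\,\overline P\oplus\mathrm{Lie}\,N$. Evaluating the corresponding root groups of $K$ at Teichm\"uller representatives gives a lift $t\mapsto n_t\in\mathcal Q$ of $N$. We scale $t\in\A^2$ so that
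\[
n_t(r:s:u)=(r:s+rt:u).
\]

Let $K'$ be the quotient of $K$ by a principal congruence subgroup that fixes every vertex within distance $\sqrt3$ of $o$. It is a connected perfect algebraic group over $\F_q$, so its Lang map is finite \'etale. Hence
\[
S=\{(g,t)\in K'\times\A^2: g^{-1}\sigma(g)=n_th^*\}
\]
is finite \'etale over $\A^2$. We claim that the map $S\to C_o$ given by $(g,t)\mapsto gp_0$ is \'etale. Its image contains $y^*$.

To prove the claim, let $\mathscr L$ be the Lang map of the smooth group $H$. Then $C_o$ is the perfection of $\mathscr L^{-1}(\overline Q)/\overline P$, and $S$ is \'etale over the perfection of $\mathscr L^{-1}(Nh^*)$, as both are \'etale over $\A^2$. The differential of Frobenius is zero. So, if $\mathscr L(g)=h\in Nh^*$, the differential of $\mathscr L$ carries the tangent spaces at $g$ of $g\overline P$ and of $\mathscr L^{-1}(Nh^*)$ onto $(\mathrm{Lie}\,\overline P)h$ and $(\mathrm{Lie}\,N)h$. These are complementary in the tangent space of $\overline Q$, and the claim follows.

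By Lemma \ref{lem:equations}, the pullback of $\widetilde B$ to $S$ is also the pullback, along $S\to\A^2$, of the closed subscheme $M\subset\A^2\times\PP^3$ defined by (\ref{equations}) with $h=n_th^*$. In particular $\widetilde B$ is closed. On $M$ we have
\[
s'=r\alpha+T(s-rt)+u\beta
\]
for constant vectors $\alpha,\beta\in k^2$ and a constant $2\times2$ matrix $T$. A nonzero $s$ in the kernel of $T$ would give $(h^*)^{-1}(0:s:0)=p_0$, contrary to (\ref{transverse}). So $T$ is invertible.

The charts $u=1$ and $r=1$ cover $M$. On the chart $u=1$ the equations are $s_i^q=s_i'$. For each $t$, the pair $s'$ is an affine linear function of $(r,s)$ of rank $2$, and the Jacobian criterion shows that this chart is smooth of dimension $3$. On the chart $r=1$, the invertibility of $T$ allows us to use $(s',s,u)$ in place of $(t,s,u)$ as coordinates on $\A^5$. The equations (\ref{equations}) then show that projection to $(s',u)$ is a universal homeomorphism onto $\A^3$, and hence an isomorphism of perfect schemes. Thus $\widetilde B$ is smooth of pure dimension $3$.

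The projection $\widetilde B\to X$ is proper and injective with image $B_o$. It follows that $B_o$ is closed and projective, that $B_o\iso\widetilde B$, and that $\pi_o$ is a morphism.

The fiber $\pi_o^{-1}(y)$ is cut out of $\PP^3$ by two equations, and meets the plane $o$ only at $y$. Each of its components is therefore a curve through $y$, and these curves are rational by Proposition \ref{prop:fibers}. As $C_o$ and all the fibers are connected, so is $B_o$. Being smooth, it is irreducible.
\end{proof}

\subsection{Intersections}

Let $o\in\VV$, let $\ell$ be a rational central vertex adjacent to $o$, and define
\[
D_{o,\ell}=\{x\in A_o:\delta(x,\ell)\le\tfrac32\}.
\]
To interpret this, take an apartment containing $x\in A_o$ in which $o=0$ and $\ell=\frac12\theta$. Then $\delta(x,\ell)=\frac32-\langle x,\theta\rangle$. On the quadric of (L3), the values $\langle x,\theta\rangle=1,0,-1$ correspond to $x\in\ell$, $x\in\ell^\perp\smallsetminus\ell$, and $x\notin\ell^\perp$. Thus $D_{o,\ell}$ is the linear section $A_o\cap\ell^\perp$. The group $G(F)$ is transitive on the pairs $(o,\ell)$, and we write $D$ for the common isomorphism class.

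\begin{lemma}\label{lem:D}
If $o'\in\VV$ is adjacent to $\ell$ and different from $o$, then $A_o\cap B_{o'}=D_{o,\ell}$, and $\pi_{o'}$ maps $D_{o,\ell}$ onto $L_\ell$. The fibers over the $q^3+1$ points of rank $0$ are unions of $q$ lines, and the other fibers are irreducible rational curves. The scheme $D_{o,\ell}$ is an irreducible surface, and $D_{o,\ell}\cap C_o$ is the union of $L_\ell$ and these $q(q^3+1)$ lines.
\end{lemma}

\begin{proof}
For $x\in A_o$ choose an apartment containing $\{o,x\}$ and $o'$, with $o=0$ and $o'=\theta$. Then $\delta(x,o')=3-2\langle x,\theta\rangle$. If $\langle x,\theta\rangle=-1$, then $x\notin B_{o'}$. If $\langle x,\theta\rangle=1$, then $x\in L_\ell\subset C_{o'}$. If $\langle x,\theta\rangle=0$, then $x\in U_{o'}$ and we may take $x=e_3$. In this last case the common neighbors $\frac12(1,1,1,\pm1)$ of $x$ and $o'$ are adjacent to $\ell$, so $\pi_{o'}(x)\in L_\ell$.

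This proves the first claim. The fibers, and the triangular points in them, are given by Proposition \ref{prop:fibers} applied to $o'$.

As $y$ varies over $L_\ell$, the affine planes $o\smallsetminus\ell\subset\PP(y_1,y_2)$ form an irreducible threefold. Inside it $D_{o,\ell}\smallsetminus L_\ell$ is defined by the condition $x\in\sigma(\overline{xy_0})$, which is locally one equation. So every component of $D_{o,\ell}\smallsetminus L_\ell$ has dimension at least $2$. All fibers are curves and all but finitely many are irreducible, so there is exactly one component, and it is a surface. Its closure contains $L_\ell$ by the last claim of Theorem \ref{thm:smooth}.
\end{proof}

\begin{theorem}\label{thm:intersections}
Let $o,o'\in\VV$ be distinct, and let $m$ be the midpoint of $[o,o']$.
\begin{enumerate}
\item If $\delta(o,o')=2$, then $m$ is central, $A_o\cap A_{o'}=L_m$, $A_o\cap B_{o'}=D_{o,m}$, and
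\[
B_o\cap B_{o'}=(D_{o,m}\cap C_o)\cup(D_{o',m}\cap C_{o'})\cup\bigcup_{o''}D_{o'',m},
\]
where $o''$ runs over the $q-1$ other elements of $\VV$ adjacent to $m$.
\item If $\delta(o,o')=6$, then $m$ is central, $B_o\cap B_{o'}=L_m$, and $A_o\cap B_{o'}$ is a point.
\item If $\delta(o,o')=8$, then $m\in\VV$, and $B_o\cap B_{o'}$ is a curve in $A_m$ isomorphic to $\PP^1$.
\end{enumerate}
Up to interchanging $o$ and $o'$, all other intersections of $A_o$ or $B_o$ with $A_{o'}$ or $B_{o'}$ are empty.
\end{theorem}

\begin{proof}
By the triangle inequality, $A_o\cap A_{o'}$, $A_o\cap B_{o'}$, and $B_o\cap B_{o'}$ are empty unless $\delta(o,o')$ is at most $4$, $(1+\sqrt3)^2$, and $12$, respectively. As $(1+\sqrt3)^2<8$, this proves the last claim.

Choose a rational apartment containing $o$ and $o'$, and in it a $\sigma$-stable alcove $\mathfrak a$ whose closure contains $m$. The assertions about the type of $m$ are visible in the plane $\Pi$. Let $\rho$ be the retraction onto this apartment centered at $\mathfrak a$. It commutes with $\sigma$, preserves types, does not increase distances, and is an isomorphism on every apartment containing $\mathfrak a$.

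Suppose $x\in X$ satisfies $\delta(x,o)\le3$ and $\delta(x,o')\le3$. Then $\rho(x)$ is adjacent to $\sigma\rho(x)$. As $\sigma$ has order $3$ on the apartment, $\rho(x)$ belongs to a rational triangle. By (\ref{pythagoras}), the barycenter $c$ of this triangle satisfies $\delta(c,o)\le\frac83$ and $\delta(c,o')\le\frac83$. The squared distance from the center of a tile to a lattice point is $\frac23$ if that point is a corner of the tile, and is otherwise $\frac83$ or at least $\frac{14}3$.

(1) The formulas for $A_o\cap A_{o'}$ and $A_o\cap B_{o'}$ follow from Lemmas \ref{lem:collinear} and \ref{lem:D}. Let $x\in B_o\cap B_{o'}$. We claim that $x\in D_{v,m}$ for some $v\in\VV$ adjacent to $m$. This is clear if $x\sim m$, so assume $x\not\sim m$.

The centers of tiles on the perpendicular bisector of $[o,o']$ are at squared distance $\frac23$ or at least $\frac{14}3$ from $o$. Hence $\{\delta(c,o),\delta(c,o')\}=\{\frac23,\frac83\}$. It follows that $\delta(c,m)=\frac76$, so $\delta(x,m)=\frac32$. It also follows that one of $o$ and $o'$ is adjacent to both $\rho(x_0)$ and $\rho(x_1)$. Transporting that vertex to an apartment containing $\mathfrak a$ and $\{x_0,x_1\}$ gives a type $0$ vertex $v$ adjacent to $m$, $x_0$, and $x_1$. Both $v$ and $\sigma(v)$ are adjacent to $m$ and to $x_1$, while $x_1\not\sim m$. Lemma \ref{lem:collinear} therefore gives $v=\sigma(v)$, which proves the claim.

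If $v\ne o,o'$, then $D_{v,m}$ lies in both $B_o$ and $B_{o'}$ by Lemma \ref{lem:D}. If $v=o$, then $D_{v,m}$ lies in $B_{o'}$ and meets $B_o$ in $D_{o,m}\cap C_o$. The case $v=o'$ is symmetric.

(2) The perpendicular bisector of $[o,o']$ is a union of sides of tiles, so it does not contain $c$. Hence again $\{\delta(c,o),\delta(c,o')\}=\{\frac23,\frac83\}$. Since $\sqrt{2/3}+\sqrt{8/3}=\sqrt6$, the point $c$ lies on $[o,o']$, and it is the center of one of the two tiles containing $m$. Thus $\rho(x)\sim m$, and so $x\in L_m$.

Conversely, the center of the tile containing $o$ and $m$ is the barycenter of a rational triangle adjacent to both, and $m\not\sim o$. Proposition \ref{prop:fibers} shows that $L_m\subset B_o$, and that exactly one point of $L_m$ is adjacent to $o$. The same holds for $o'$, and both claims follow.

(3) Applying (\ref{CN}) with $P=x$ gives $\delta(x,m)\le1$, so $x\in A_m$. Let $\ell$ and $\ell'$ be the midpoints of $[m,o]$ and $[m,o']$. They are opposite lines on the quadric attached to $m$, that is, $\ell\cap\ell'^\perp=\emptyset$. By Lemma \ref{lem:D},
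\[
B_o\cap B_{o'}=D_{m,\ell}\cap D_{m,\ell'},
\]
and $\pi_o$ maps this projective scheme to $L_\ell$. It suffices to show that this map is bijective.

Let $v$ and $v'$ be neighbors of $\ell$ of two different nonzero types, and take the third nonzero type for the points of the quadric. The solids $v$ and $v'$ meet in a plane containing $\ell$. This plane meets $\ell'^\perp$ in exactly one point, which we call $x(v,v')$. For $y\in L_\ell$, the only possible point of $B_o\cap B_{o'}$ above $y$ is $x=x(y_1,y_2)$, and $\sigma(x)=x(y_2,y_3)$.

Choose an apartment containing $\ell'$ and the alcove $\{m,\ell,y_1,y_2,y_3\}$, with $m=0$ and $\ell=\frac12\theta$. Then $\ell'=-\frac12\theta$. The vector $y_1+y_2-\theta$ is a unit vector adjacent to $y_1$ and $y_2$ and orthogonal to $\theta$, so it equals $x$. Likewise $\sigma(x)=y_2+y_3-\theta$. Their difference $y_1-y_3$ has length $1$, so $x\in X$. As $\langle x,\theta\rangle=0$, the point $x$ lies in $D_{m,\ell}\cap D_{m,\ell'}$, and $\pi_o(x)=y$.
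\end{proof}

\subsection{The main results}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:cover}, Proposition \ref{prop:A}, and Theorem \ref{thm:smooth}, the sets $A_o$ and $B_o$ are smooth irreducible projective threefolds that cover $X$. We have $A_o\cap B_o=C_o$ by definition, and the remaining intersections are given by Theorem \ref{thm:intersections} and Lemma \ref{lem:D}. In particular these threefolds are distinct, and each meets only finitely many of the others. They are therefore the irreducible components. The fibers of $\pi_o$ are described by Proposition \ref{prop:fibers} and Theorem \ref{thm:smooth}.

Any two elements of $\VV$ lie in a rational apartment, and so are joined by a chain in $\VV$ whose consecutive terms satisfy $\delta=2$. The corresponding components $A_o$ meet consecutively, and hence $X$ is connected.
\end{proof}

The same analysis stratifies $X$. For a rational triangle $\tau$ let $x_\tau$ be its vertex of type $1$. Let $L_\ell^\circ\subset L_\ell$ be the locus of rank $1$, let $C_o^\circ\subset C_o$ be the locus of rank $2$, and put
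\[
A_o^\circ=A_o\smallsetminus C_o,\qquad B_o^\circ=U_o\cap\pi_o^{-1}(C_o^\circ).
\]

\begin{theorem}\label{thm:strata}
There is a decomposition into smooth locally closed subschemes
\[
X=\biguplus_\tau\{x_\tau\}\ \uplus\ \biguplus_\ell L_\ell^\circ\ \uplus\ \biguplus_{o\in\VV}\big(C_o^\circ\uplus A_o^\circ\uplus B_o^\circ\big),
\]
where $\tau$ runs over the rational triangles and $\ell$ over the rational central vertices. Furthermore,
\begin{enumerate}
\item $L_\ell^\circ\iso\PP^1\smallsetminus\PP^1(\F_{q^3})$;
\item $C_o^\circ$ is the Deligne-Lusztig surface of a twisted Coxeter element of ${}^3D_4$;
\item $B_o^\circ$ is the complement of a section in a $\PP^1$-bundle over $C_o^\circ$, and meets no irreducible component of $X$ other than $B_o$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:triangular}, the first three kinds of strata partition the triangular points according to rank. A point $x$ that is not triangular lies in $A_o^\circ$ exactly when $w(x)=o$.

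Suppose $w(x)$ is not rational. Then $x$ lies in no $A_o$, so it lies in some $U_o$. For any such $o$, Proposition \ref{prop:fibers} shows that $\pi_o(x)$ has rank $2$ and is determined by $x$ alone. Hence $o$ is unique, and $x\in B_o^\circ$. Conversely, the same proposition shows that $w(x)$ is never rational on $B_o^\circ$. This proves the decomposition and the last part of (3).

The map $x\mapsto(\pi_o(x),w(x))$ identifies $B_o^\circ$ with the set of pairs $(y,w)$ in which $y\in C_o^\circ$ and $w\ne o$ is a type $0$ neighbor of $\ell(y)$. Both this map and its inverse were described by incidence conditions in the proof of Proposition \ref{prop:fibers}, so it is an isomorphism. This completes (3), and (1) is clear.

For (2), send $y$ to the chamber $\{y_0,y_1,y_2,\ell_0\}$ in the link of $o$, where $\ell=\ell(y)$. Its Frobenius translate is obtained by first changing $y_0$ to $y_3$ and then changing $\ell_0$ to $\ell_1$. Conversely, any chamber whose translate is obtained by changing first the type $1$ vertex and then the central vertex comes from a unique $y\in C_o^\circ$.
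\end{proof}

\begin{remark}
The closure of $B_o^\circ$ is not a union of strata: if $\delta(o,o')=2$, it meets the threefold $A_{o'}^\circ$ in a surface.
\end{remark}

\section{Applications to Shimura varieties}\label{s:global}

\subsection{Compact quotients}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Z$ and $Z'$ be irreducible components of $X$, indexed by $o$ and $o'$. If $Z$ meets both $\gamma Z'$ and $\gamma'Z'$ for some $\gamma,\gamma'\in\Gamma$, then $\gamma o'$ and $\gamma'o'$ lie within distance $\sqrt8$ of $o$. Since $2\sqrt8<6$, this forces $\gamma=\gamma'$. Thus $Z$ meets $\gamma Z'$ for at most one $\gamma\in\Gamma$.

Given $x\in X$, let $U$ be the complement of the union of the components not containing $x$. It is an open neighborhood of $x$, and by the previous paragraph $U\cap\gamma U=\emptyset$ for all $\gamma\ne1$. So $\Gamma\backslash X$ is a scheme, and $X\to\Gamma\backslash X$ is a local isomorphism.

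For the same reason, every component $Z$ maps isomorphically onto a closed subscheme, and the images of $Z$ and $Z'$ meet in a copy of $Z\cap\gamma Z'$ for a single $\gamma$. Finally $\Gamma\backslash\VV$ is finite, so $\Gamma\backslash X$ is a finite union of projective closed subschemes, and is proper.
\end{proof}

\subsection{The basic locus}

Take $F=\Q_p$. Consider a Shimura datum whose group $\mathbf G$ is adjoint of type $D_4$ over $\Q$, with $\mathbf G_\R$ of type $\mathrm{SO}(6,2)$ and $\mathbf G_{\Q_p}\iso G$. Take hyperspecial level at $p$ and level $K^p\subset\mathbf G(\A_f^p)$ away from $p$. Suppose given a system of integral models at a prime above $p$, and let $\mathscr S_{K^p}$ be the perfection of the basic locus in the geometric special fiber. For integral models beyond the abelian type case see \cite{BST}, and for recent work on uniformization see \cite{SW}. We assume the following form of the uniformization theorem of \cite{RZ}, which we do not prove here.

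\begin{hypothesis}\label{hyp}
There is an inner form $I$ of $\mathbf G$, with $I(\R)$ compact and $I(\A_f)\iso\mathbf G(\A_f)$, such that for all sufficiently small $K^p$
\[
\mathscr S_{K^p}\iso I(\Q)\backslash\big(X\times\mathbf G(\A_f^p)/K^p\big).
\]
\end{hypothesis}

\begin{corollary}
Assume Hypothesis \ref{hyp}. For $K^p$ sufficiently small, $\mathscr S_{K^p}$ has pure dimension $3$, its irreducible components are smooth and isomorphic to $A_o$ or $B_o$, and their pairwise intersections are as in Theorem \ref{thm:B}.
\end{corollary}

\begin{proof}
The scheme $\mathscr S_{K^p}$ is a finite disjoint union of quotients $\Gamma\backslash X$, where each $\Gamma=I(\Q)\cap gK^pg^{-1}$ is discrete and cocompact in $G(\Q_p)$. The elements of $\Gamma$ that move some vertex of $\VV$ through a distance at most $6$ form finitely many conjugacy classes. After replacing $K^p$ by a small enough open normal subgroup, none of the resulting groups contains a nontrivial element of this kind. The same is then true at every smaller level, and Theorem \ref{thm:B} applies.
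\end{proof}

\end{document}
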